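\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dx}[1][x]{\,\mathrm{d}#1}

\begin{document}

\title{Monotonicity for the fractional Schr\"odinger equation\\ via a dual Dirichlet principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harrach and Lin proved that two positive potentials in the fractional Schr\"odinger equation are ordered if and only if their Dirichlet-to-Neumann maps are. We give a short, self-contained proof. One energy identity, minimized in each of its two variables, expresses the Dirichlet-to-Neumann map through the potential and the potential through the Dirichlet-to-Neumann map. Both formulas visibly preserve order. The proof needs neither localized potentials nor unique continuation from arbitrary open sets. We also recover the reconstruction formulas of Harrach and Lin and their extension to partial data.
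\end{abstract}

\section{Introduction}

The purpose of this article is to give a simpler proof of the if-and-only-if monotonicity theorem of Harrach and Lin \cite{HL19}. Fix $n\in\N$, $0<s<1$ and a nonempty bounded open set $\Omega\subset\R^n$, with no regularity imposed on its boundary. Write $\Omega_e:=\R^n\setminus\overline\Omega$, and let $L^\infty_+(\Omega)$ be the set of bounded measurable functions on $\Omega$ whose essential infimum is positive. For $q\in L^\infty_+(\Omega)$, the exterior value problem
\begin{equation}\label{eq:dirichlet}
(-\Delta)^su+qu=0\quad\text{in }\Omega,\qquad u=F\quad\text{in }\Omega_e
\end{equation}
defines the Dirichlet-to-Neumann (DtN) operator $\Lambda(q):F\mapsto(-\Delta)^su|_{\Omega_e}$, see Section~\ref{sec:dtn}.

Ghosh, Salo and Uhlmann \cite{GSU} showed that $\Lambda(q)$ determines $q$. For reconstruction from a single measurement see \cite{GRSU}. Harrach and Lin \cite[Theorem 4.1]{HL19} proved that, for $q_0,q_1\in L^\infty_+(\Omega)$,
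\begin{equation}\label{eq:main}
q_0\le q_1\quad\text{if and only if}\quad\Lambda(q_0)\le\Lambda(q_1),
\end{equation}
where the first inequality holds almost everywhere and the second in the sense of quadratic forms. Their work belongs to the monotonicity method of \cite{TR,HU}, and it was extended to other potentials and equations in \cite{HL20,Lin20,Lin25}.

The proof in \cite{HL19} has four stages. It starts from the unique continuation property of $(-\Delta)^s$ on arbitrary open sets, which is obtained in \cite{GSU} from the Caffarelli--Silvestre extension and Carleman estimates. An auxiliary source problem turns this into Runge approximation. Rescaling, with a second use of unique continuation, then produces localized potentials in the sense of \cite{Geb}. Finally, these are inserted into a monotonicity inequality to reach a contradiction. The first stage goes back to Riesz \cite{Riesz}, and Berger and Schilling \cite{BS} recently gave an elementary proof of it, by an induction over derivatives of the kernel and the Stone--Weierstrass theorem. Substituting their argument into \cite{HL19} gives the simplest earlier proof of \eqref{eq:main} that we know. It leaves the other three stages unchanged.

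We obtain \eqref{eq:main} by inverting the Dirichlet principle. Let $\E[u]:=\|(-\Delta)^{s/2}u\|_{L^2(\R^n)}^2$. For $F\in C_c^\infty(\Omega_e)$ and $w\in H_0^s(\Omega)$, we show that
\begin{align}
\langle\Lambda(q)F,F\rangle&=\min_{v\in H_0^s(\Omega)}\Big(\int_\Omega qv^2\dx+\E[F+v]\Big),\label{eq:intro-primal}\\
\int_\Omega qw^2\dx&=\sup_{G\in C_c^\infty(\Omega_e)}\Big(\langle\Lambda(q)G,G\rangle-\E[G+w]\Big).\label{eq:intro-dual}
\end{align}
Since $\E$ does not involve $q$, each formula gives one direction of \eqref{eq:main}. Both come from the Pythagorean theorem. The only input specific to the fractional Laplacian is that a nonzero function $v$ and $(-\Delta)^sv$ cannot both have compact support, because $|t|^{2s}$ is not a quotient of analytic functions. We prove this in Lemma~\ref{lem:compact}.

Several ingredients are known. Formula \eqref{eq:intro-primal} is classical, and the inequality ``$\ge$'' in \eqref{eq:intro-dual} is the analogue of the variational constraints of Berryman and Kohn \cite{BK} in impedance tomography. The Paley--Wiener argument of Lemma~\ref{lem:compact} is folklore, see for instance \cite{Kow}. Lemma~\ref{lem:dense} is the energy space form of Runge approximation \cite{GSU,RS,CLR}. It is derived there from unique continuation, and here by one line of orthogonality from Lemma~\ref{lem:compact}. Our contribution is the equality \eqref{eq:intro-dual}, which to our knowledge has not been stated before, and the resulting proof of \eqref{eq:main}.

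The paper is organized as follows. Section~\ref{sec:dtn} fixes the definitions, and Section~\ref{sec:energy} proves the energy identity and the density lemma. Section~\ref{sec:converse} completes the proof of \eqref{eq:main} and deduces the constructive uniqueness result of \cite{HL19}. The proof of \eqref{eq:main} uses nothing after that. Section~\ref{sec:shape} derives the shape reconstruction theorems of \cite{HL19}, and Section~\ref{sec:partial} extends all results to data on an arbitrary exterior open set.

\section{The Dirichlet-to-Neumann operator}\label{sec:dtn}

We use the setting of \cite{HL19}. Functions are real-valued, apart from Fourier transforms, and $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$. For $u,v\in H^s(\R^n)$ and $q\in L^\infty_+(\Omega)$ put
\[
\E(u,v):=\int_{\R^n}(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v\dx,\qquad
\B_q(u,v):=\E(u,v)+\int_\Omega quv\dx,
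\]
and abbreviate $\E[u]:=\E(u,u)$ and $\B_q[u]:=\B_q(u,u)$. By Plancherel's theorem, the distribution $(-\Delta)^su$ acts on test functions by $\varphi\mapsto\E(u,\varphi)$.

Let $H_0^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Its elements vanish almost everywhere outside $\Omega$. As $q$ is bounded above and below by positive constants, $\B_q$ is a scalar product on $H_0^s(\Omega)$ equivalent to that of $H^s(\R^n)$.

Exterior data are classes $F=f+H_0^s(\Omega)$ in the quotient space $H(\Omega_e):=H^s(\R^n)/H_0^s(\Omega)$. Functions in $C_c^\infty(\Omega_e)$ are identified with their classes. The Riesz representation theorem, applied in $H_0^s(\Omega)$ to the functional $-\B_q(f,\cdot)$, shows that each class $F$ contains exactly one function $S_qF$ with
\begin{equation}\label{eq:weak}
\B_q(S_qF,v)=0\quad\text{for all }v\in H_0^s(\Omega),
\end{equation}
and that $S_q:H(\Omega_e)\to H^s(\R^n)$ is linear and bounded. This function is the solution of \eqref{eq:dirichlet}. The DtN operator $\Lambda(q):H(\Omega_e)\to H(\Omega_e)^*$ is defined by
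\[
\langle\Lambda(q)F,G\rangle:=\B_q(S_qF,S_qG).
\]
By \eqref{eq:weak}, one may replace $S_qG$ here by any member of the class $G$, so this is the operator of \cite{HL19}. For symmetric operators $A_0,A_1:H(\Omega_e)\to H(\Omega_e)^*$, the notation $A_0\le A_1$ means that $\langle A_0F,F\rangle\le\langle A_1F,F\rangle$ for all $F\in H(\Omega_e)$. Inequalities between functions are meant almost everywhere.

\section{An energy identity and a density lemma}\label{sec:energy}

\subsection{The energy identity}

\begin{lemma}\label{lem:pyth}
Let $q\in L^\infty_+(\Omega)$ and $F\in H(\Omega_e)$. Every $u$ in the class $F$ satisfies
\begin{equation}\label{eq:pyth}
\B_q[u]=\langle\Lambda(q)F,F\rangle+\B_q[u-S_qF].
\end{equation}
In particular,
\begin{equation}\label{eq:primal}
\langle\Lambda(q)F,F\rangle=\min_{u\in F}\B_q[u].
\end{equation}
\end{lemma}

\begin{proof}
The difference $u-S_qF$ lies in $H_0^s(\Omega)$, so it is $\B_q$-orthogonal to $S_qF$ by \eqref{eq:weak}.
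\end{proof}

For $F\in C_c^\infty(\Omega_e)$, formula \eqref{eq:primal} is \eqref{eq:intro-primal}.

\subsection{Density of interior parts}

We use the standard fact that the Fourier transform of a compactly supported distribution on $\R^n$ is a function that extends holomorphically to $\C^n$ \cite[Theorem 7.1.14]{Hor}.

\begin{lemma}\label{lem:compact}
If $v\in H_0^s(\Omega)$ and $\E(F,v)=0$ for all $F\in C_c^\infty(\Omega_e)$, then $v=0$.
\end{lemma}

\begin{proof}
Both $v$ and $(-\Delta)^sv$ are supported in the compact set $\overline\Omega$. Hence $\hat v(\xi)$ and $|\xi|^{2s}\hat v(\xi)$ are real analytic on $\R^n$. If $v\ne0$, choose a unit vector $\omega$ such that $a(t):=\hat v(t\omega)$ is not identically zero on $\R$. The analytic functions $a(t)$ and $|t|^{2s}a(t)$ have finite orders of vanishing at $t=0$. Dividing one by the other, we find an integer $k$ such that $|t|^{2s}/t^k$ has a finite nonzero two-sided limit as $t\to0$. This forces $k=2s$ with $k$ even, which is impossible for $0<s<1$.
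\end{proof}

For $F\in C_c^\infty(\Omega_e)$, let $w_{q,F}:=S_qF-F\in H_0^s(\Omega)$ denote the interior part of the solution.

\begin{lemma}\label{lem:dense}
For each $q\in L^\infty_+(\Omega)$, the linear space $\{w_{q,F}:\ F\in C_c^\infty(\Omega_e)\}$ is dense in $H_0^s(\Omega)$.
\end{lemma}

\begin{proof}
Let $v\in H_0^s(\Omega)$ be $\B_q$-orthogonal to this space. Each $F\in C_c^\infty(\Omega_e)$ vanishes on $\Omega$, so
\[
\E(F,v)=\B_q(F,v)=\B_q(S_qF,v)-\B_q(w_{q,F},v)=0.
\]
Lemma~\ref{lem:compact} gives $v=0$.
\end{proof}

\section{Converse monotonicity and the fractional Calder\'on problem}\label{sec:converse}

The Dirichlet principle comes from minimizing the last term of \eqref{eq:pyth} over the interior values. We now minimize it over the exterior values instead.

\begin{theorem}[Dual Dirichlet principle]\label{thm:dual}
For all $q\in L^\infty_+(\Omega)$ and $w\in H_0^s(\Omega)$,
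\begin{equation}\label{eq:dual}
\int_\Omega qw^2\dx=\sup_{F\in C_c^\infty(\Omega_e)}\Big(\langle\Lambda(q)F,F\rangle-\E[F+w]\Big).
\end{equation}
\end{theorem}

\begin{proof}
For $F\in C_c^\infty(\Omega_e)$ and $u=F+w$, the identity \eqref{eq:pyth} reads
\[
\int_\Omega qw^2\dx-\Big(\langle\Lambda(q)F,F\rangle-\E[F+w]\Big)=\B_q[w-w_{q,F}].
\]
By Lemma~\ref{lem:dense}, the infimum of the right-hand side over $F$ is zero.
\end{proof}

\begin{theorem}[{Harrach and Lin \cite[Theorem 4.1]{HL19}}]\label{thm:main}
Let $n\in\N$, $0<s<1$, let $\Omega\subset\R^n$ be bounded and open, and let $q_0,q_1\in L^\infty_+(\Omega)$. Then
\[
q_0\le q_1\quad\text{if and only if}\quad\Lambda(q_0)\le\Lambda(q_1).
\]
\end{theorem}

\begin{proof}
If $q_0\le q_1$, then \eqref{eq:primal} gives $\Lambda(q_0)\le\Lambda(q_1)$. If $\Lambda(q_0)\le\Lambda(q_1)$, then \eqref{eq:dual} gives $\int_\Omega(q_1-q_0)w^2\dx\ge0$ for all $w\in C_c^\infty(\Omega)$, and hence for all $w\in L^2(\Omega)$. Taking for $w$ the characteristic functions of bounded measurable subsets of $\Omega$ yields $q_0\le q_1$.
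\end{proof}

In particular, $\Lambda(q_0)=\Lambda(q_1)$ implies $q_0=q_1$.

We next deduce the reconstruction formula of \cite{HL19}. A nonempty measurable set $M\subseteq\Omega$ is a \emph{density one set} if it has Lebesgue density one at each of its points. Let $\Sigma_+$ consist of the finite sums $\sum_ja_j\chi_{M_j}$, where all $a_j>0$ and the $M_j$ are density one sets that cover $\Omega$ up to a null set.

\begin{corollary}[{\cite[Corollary 4.5]{HL19}}]\label{cor:simple}
Let $q\in L^\infty_+(\Omega)$. At every Lebesgue point $x\in\Omega$ of $q$, and thus almost everywhere,
\[
q(x)=\sup\{\psi(x):\ \psi\in\Sigma_+,\ \Lambda(\psi)\le\Lambda(q)\}.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the constraint is equivalent to $\psi\le q$. If $\psi=\sum_ja_j\chi_{M_j}\in\Sigma_+$ satisfies it, then
\[
\psi(x)=\sum_{j:\,x\in M_j}a_j\le\liminf_{\varepsilon\to0}\frac1{|B(x,\varepsilon)|}\int_{B(x,\varepsilon)}\psi\dx[y]\le q(x).
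\]
Conversely, fix $0<c<\operatorname{ess\,inf}q$ and any $t$ with $c<t<q(x)$. Let $M$ be the set of points of $\Omega$ at which $\{q>t\}$ has density one. It contains the Lebesgue point $x$. By Lebesgue's density theorem it differs from $\{q>t\}$ by a null set, so it is a density one set. Therefore $\psi:=c\chi_\Omega+(t-c)\chi_M$ belongs to $\Sigma_+$ and satisfies $\psi\le q$ and $\psi(x)=t$.
\end{proof}

\section{Linearized tests and shape reconstruction}\label{sec:shape}

Let $q_0\in L^\infty_+(\Omega)$ be known and $q_1\in L^\infty_+(\Omega)$ unknown. Throughout this section,
\[
r:=q_1-q_0,\qquad\tilde r:=\frac{q_0}{q_1}\,r,\qquad D:=\Lambda(q_1)-\Lambda(q_0).
\]

\subsection{The linearized operator}

For $\rho\in L^\infty(\Omega)$ and measurable $M\subseteq\Omega$, define
\[
\langle\T(\rho)F,G\rangle:=\int_\Omega\rho\,(S_{q_0}F)(S_{q_0}G)\dx,\qquad\T_M:=\T(\chi_M).
\]
The following facts are from \cite[Section 5.1]{HL19}. Part (b) is an estimate of the type introduced in \cite{Ike,KSS}, and we prove it by the usual completion of a square.

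\begin{lemma}\label{lem:linear}
\textup{(a)} $\T(\rho)\ge0$ if and only if $\rho\ge0$.\quad
\textup{(b)} $\T(\tilde r)\le D\le\T(r)$.
\end{lemma}

\begin{proof}
(a) If $\T(\rho)\ge0$, Lemma~\ref{lem:dense} gives $\int_\Omega\rho w^2\dx\ge0$ for all $w\in H_0^s(\Omega)$, so $\rho\ge0$ as in Theorem~\ref{thm:main}. The converse is clear.

(b) Let $u:=S_{q_0}F$ and $h:=S_{q_1}F-u$. By \eqref{eq:primal},
\[
\langle DF,F\rangle\le\B_{q_1}[u]-\B_{q_0}[u]=\int_\Omega ru^2\dx.
\]
By \eqref{eq:pyth} for $q_0$, applied to $u+h$,
\[
\langle DF,F\rangle=\B_{q_0}[h]+\int_\Omega r(u+h)^2\dx\ge\int_\Omega\big(q_0h^2+r(u+h)^2\big)\dx.
\]
The last integrand equals $q_1(h+ru/q_1)^2+\tilde ru^2$, which is at least $\tilde ru^2$.
\end{proof}

Part (b) gives $0\le\T(r)-D\le\T(r^2/q_1)$. These operators are symmetric, so $\|D-\T(r)\|=O(\|r\|_{L^\infty}^2)$ as $\|r\|_{L^\infty}\to0$. Thus $\T$ is the Fr\'echet derivative $\Lambda'(q_0)$, and it is injective by (a). Combining (a) and (b), we obtain for every $\rho\in L^\infty(\Omega)$
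\begin{align}
r\le\rho\quad&\Longrightarrow\quad D\le\T(\rho)\quad\Longrightarrow\quad\tilde r\le\rho,\label{eq:upper}\\
\tilde r\ge\rho\quad&\Longrightarrow\quad D\ge\T(\rho)\quad\Longrightarrow\quad r\ge\rho.\label{eq:lower}
\end{align}

\subsection{Locating a change of the potential}

Supports and closed sets are taken relative to $\Omega$. The inner support $\operatorname{inn\,supp}r$ is the union of the open subsets of $\Omega$ on which $|r|$ has positive essential infimum.

\begin{theorem}[{\cite[Theorem 5.5]{HL19}}]\label{thm:closed}
A closed set $C\subseteq\Omega$ contains $\operatorname{supp}r$ if and only if $-\alpha\T_C\le D\le\alpha\T_C$ for some $\alpha>0$. Hence $\operatorname{supp}r$ is the intersection of all closed sets that pass this test.
\end{theorem}

\begin{proof}
If $r=0$ on $\Omega\setminus C$, then $r\le\alpha\chi_C$ and $\tilde r\ge-\alpha\chi_C$ for large $\alpha$, and \eqref{eq:upper} and \eqref{eq:lower} give the two operator inequalities. Conversely, those inequalities give $\tilde r\le0\le r$ on $\Omega\setminus C$. Since $r$ and $\tilde r$ have the same sign, $r=0$ there.
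\end{proof}

\begin{theorem}[{\cite[Theorem 5.6]{HL19}}]\label{thm:balls}
Let $B\subseteq\Omega$ be open, $\alpha>0$ and $m:=\operatorname{ess\,inf}q_0$.
\begin{itemize}
\item[\textup{(a)}] Suppose that $q_1\le q_0$. Then $r\le-\alpha\chi_B$ implies $D\le-\alpha\T_B$, and $D\le-\alpha\T_B$ implies $B\subseteq\operatorname{inn\,supp}r$.
\item[\textup{(b)}] Suppose that $q_1\ge q_0$. Then $r\ge\alpha\chi_B$ implies $D\ge\frac{m\alpha}{m+\alpha}\T_B$, and $D\ge\alpha\T_B$ implies $B\subseteq\operatorname{inn\,supp}r$.
\end{itemize}
Hence $\operatorname{inn\,supp}r$ is the union of the open balls $B\subseteq\Omega$ for which some $\alpha>0$ satisfies $D\le-\alpha\T_B$ in case \textup{(a)}, or $D\ge\alpha\T_B$ in case \textup{(b)}.
\end{theorem}

\begin{proof}
Part (a) is \eqref{eq:upper} with $\rho=-\alpha\chi_B$, because $q_0/q_1$ is bounded. Part (b) follows from \eqref{eq:lower}, because $r\ge\alpha\chi_B$ gives $\tilde r=\frac{q_0r}{q_0+r}\ge\frac{m\alpha}{m+\alpha}\chi_B$. The last statement follows since every open set is a union of open balls.
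\end{proof}

\section{Partial data}\label{sec:partial}

Harrach and Lin observe in \cite[Section 6]{HL19} that their results only require data on a nonempty open set $O\subseteq\Omega_e$. To cover this case we have to replace Lemma~\ref{lem:compact}, and nothing else.

The replacement is a case of the unique continuation property \cite{Riesz,GSU}. Like Berger and Schilling \cite[Section 2]{BS}, we differentiate the kernel and approximate uniformly. We keep only the powers of the Laplacian, so that approximation in one variable suffices and no induction over monomials is needed. Related reductions to heat kernels and to radial moments appear in \cite{GU,FL}. We use the standard formula \cite[Proposition 3.3]{DPV}: there is $c_{n,s}>0$ such that every Schwartz function $F$ satisfies
\begin{equation}\label{eq:kernel}
(-\Delta)^sF(y)=c_{n,s}\,\mathrm{P.V.}\!\int_{\R^n}\frac{F(y)-F(x)}{|x-y|^{n+2s}}\dx.
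\end{equation}

\begin{lemma}\label{lem:partial}
Let $\Omega\subset\R^n$ be open, possibly unbounded, and let $O\subseteq\Omega_e$ be open and nonempty. If $v\in H_0^s(\Omega)$ and $\E(F,v)=0$ for all $F\in C_c^\infty(O)$, then $v=0$.
\end{lemma}

\begin{proof}
We may assume that $O$ is a ball at distance $\delta>0$ from $\Omega$. For $a>n$ and $x\in O$, put
\[
I_a(x):=\int_\Omega v(y)|x-y|^{-a}\dx[y].
\]
Since $v\in L^2(\Omega)$ and $|x-y|\ge\delta$, the integral converges absolutely and can be differentiated under the integral sign. This gives $\Delta I_a=a(a+2-n)I_{a+2}$, with a nonzero factor. By \eqref{eq:kernel} and Fubini's theorem, $\E(F,v)=-c_{n,s}\int_OFI_{n+2s}\dx$ for $F\in C_c^\infty(O)$. Hence $I_{n+2s}=0$ on $O$, and therefore $I_{n+2s+2k}=0$ on $O$ for all integers $k\ge0$. In other words,
\[
\int_\Omega v(y)\,|x-y|^{-n-2s}\,g\big(|x-y|^{-2}\big)\dx[y]=0\qquad(x\in O)
\]
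for every polynomial $g$. By the Weierstrass theorem, the same holds for every $g\in C([0,\delta^{-2}])$. Choose $g(t)=t^{-n/2-s}e^{-1/t}$ with $g(0)=0$. Then $v*e^{-|\cdot|^2}$ vanishes on $O$. This convolution extends holomorphically to $\C^n$, so it vanishes on $\R^n$. The Fourier transform of the Gaussian has no zeros, and thus $v=0$.
\end{proof}

\begin{theorem}\label{thm:partial}
Let $\Omega\ne\emptyset$ and $O$ be as in Lemma~\ref{lem:partial}. Lemma~\ref{lem:dense} and the results of Sections~\ref{sec:converse} and~\ref{sec:shape} remain true when $C_c^\infty(\Omega_e)$ is replaced by $C_c^\infty(O)$ and all operator inequalities are tested only on $C_c^\infty(O)$.
\end{theorem}

\begin{proof}
Boundedness of $\Omega$ was used only in Lemma~\ref{lem:compact}. With Lemma~\ref{lem:partial} in its place, the proof of Lemma~\ref{lem:dense} shows that the functions $w_{q,F}$ with $F\in C_c^\infty(O)$ are dense in $H_0^s(\Omega)$. Every implication from operators to potentials above uses the exterior data only through this density. The implications from potentials to operators persist when fewer data are tested.
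\end{proof}

By continuity, testing on $C_c^\infty(O)$ is equivalent to testing on $H_0^s(O)$, which is the formulation in \cite{HL19}.

\section{Discussion}

The proof of Theorem~\ref{thm:main} consists of the Pythagorean identity \eqref{eq:pyth}, the Fourier argument of Lemma~\ref{lem:compact} and the orthogonality computation of Lemma~\ref{lem:dense}. Compared with \cite{HL19}, even after the simplification in \cite{BS}, it dispenses with unique continuation from arbitrary open sets, with the auxiliary source problem, and with the construction and blow-up of localized potentials. Unique continuation from small sets enters only for partial data, through Lemma~\ref{lem:partial}.

The proof also gives a direct inversion formula. Take $\varphi\in C_c^\infty(\R^n)$ with $\|\varphi\|_{L^2}=1$ and put $w_{x,\varepsilon}:=\varepsilon^{-n/2}\varphi((\cdot-x)/\varepsilon)$. At each Lebesgue point $x\in\Omega$ of $q$ we have $\int_\Omega qw_{x,\varepsilon}^2\dx[y]\to q(x)$ as $\varepsilon\to0$, so Theorems~\ref{thm:dual} and~\ref{thm:partial} yield
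\[
q(x)=\lim_{\varepsilon\to0}\ \sup_{F\in C_c^\infty(O)}\Big(\langle\Lambda(q)F,F\rangle-\E[F+w_{x,\varepsilon}]\Big).
\]
Unlike Corollary~\ref{cor:simple}, this involves no DtN operators of trial potentials. It is a formula for exact data, and we make no claim about its stability.

\end{document}
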